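\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}
\title{\Large Gribov topological multipliers over BPS monopoles may be made exact below a critical velocity, but not at unit magnetic charge.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the finite (nonlinear) Gribov ambiguity equation for the covariant Coulomb gauge over an arbitrary $SU(2)$ BPS monopole, with no symmetry assumed.

We show that it has a unique solution near the multiplier $\exp(\theta\Phi)$, lying inside the Gribov region, when $\theta^2\max|B|$ is below an absolute constant. Above another absolute constant there is no such solution. Neither constant depends on the charge or shape of the monopole. This gives a critical velocity for the superfluid picture of the BPS vacuum.

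We then consider multipliers tending to $\pm1$ at spatial infinity. The monopole of unit charge has no Gribov copies of this kind in any topological sector. The axially symmetric monopole of large charge $k$ has at least ${\rm const}\cdot k^{1/3}$ of them inside the Gribov region. Both results extend to small multipole excitations.
\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction.}
In the paper \cite{L}, which continues \cite{LP}, the Dirac quantization of the $SU(2)$ Higgs model over a BPS monopole \cite{BPS} was given a hydrodynamic reading. The Bogomol'nyi equation
\be\label{bog} B_i=D_i\Phi \ee
says that the ``velocity'' $B$ is potential. Its consequence
\be\label{lin} D^2\Phi=0 \ee
says that the flow is incompressible, and it also describes the ambiguity of the covariant Coulomb gauge imposed on the initial data. The solution $\Phi$ is exponentiated there to the {\it Gribov topological multipliers} $e^{n\pi\Phi}$. These tend to $\pm1$ at infinity and are taken to produce a copy of the initial data for every integer $n$.

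However, Eq. (\ref{lin}) governs only infinitesimal transformations. If the background is transformed together with the excitation, every gauge transformation preserves transversality. If the background, and hence the gauge condition, is held fixed, a finite transformation must solve a nonlinear equation. Our purpose is to decide when the multipliers correspond to solutions of that equation.

\medskip
We identify $SU(2)$ with the unit quaternions and isovectors with the imaginary ones, so that $[\xi,\eta]=2\xi\times\eta$. A dot is the Euclidean scalar product, $|\cdot|^2$ includes the sum over spatial indices, and $\|\cdot\|$ is the norm of $L^2({\mathbb R}^3)$. We put
$$D_i=\partial_i+\tfrac12[A_i,\,\cdot\,],\qquad B_l=\epsilon_{lij}\left(\partial_iA_j+\tfrac12A_i\times A_j\right).$$
A {\it BPS monopole} is a smooth finite-energy solution of (\ref{bog}) with $|\Phi|\to1$ at infinity and $B\not\equiv0$. It is known \cite{JT} that $|\Phi|\le1$, $B\to0$ and $\|B\|^2=4\pi k$. The charge $k$ is, up to a fixed sign, the degree of $\Phi/|\Phi|$ on large spheres. Let
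$$\beta=\max|B|.$$

An excitation $b_i$ of the connection $\frac12A_i$ is {\it transverse} if $D_ib_i=0$. A gauge transformation $g$ sends it to $b^g_i=g^{-1}b_ig+g^{-1}D_ig$. Thus the {\it finite Gribov equation} is
\be\label{GE} D_i\left(g^{-1}b_ig+g^{-1}D_ig\right)=0. \ee
Its linearization at $b=0$, $g=1$ is (\ref{lin}). By a {\it solution} we always mean a smooth one with $Dg\in L^2$. The {\it Gribov region} consists of the transverse $b$ whose Faddeev--Popov (FP) form
$${\cal F}_b(\eta)=\int D_i\eta\cdot\left(D_i\eta+[b_i,\eta]\right)$$
is nonnegative on smooth isovectors $\eta$ of compact support. We say that $b$ is {\it strictly inside} it if ${\cal F}_b(\eta)\ge\frac12\|D\eta\|^2$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\medskip
Our principal result is the following.

{\bf A.} {\it There are absolute constants $t_\pm>0$ with these properties. Take any BPS monopole and any real $\theta$, and put $t=|\theta|\sqrt\beta$.

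{\rm(a)} If $t\le t_-$, then Eq. (\ref{GE}) with $b=0$ has exactly one solution $g_\theta$ such that $|g_\theta-e^{\theta\Phi}|$ is everywhere at most $1$ and tends to $0$ at infinity. The field $V=g_\theta^{-1}Dg_\theta$ is strictly inside the Gribov region, and
\be\label{main} \sup|g_\theta-e^{\theta\Phi}|\le Ct^3,\qquad \|V-\theta B\|\le Ct\,\|\theta B\|. \ee

{\rm(b)} Let $t\le t_-$, and let $b$ be smooth and transverse with $\varepsilon=\beta^{1/4}\|b\|+\beta^{-1/2}\sup|b|\le t_-$. Then (\ref{GE}) has a solution $g$ with $|g-g_\theta|\le C\varepsilon$ and $g-g_\theta\to0$ at infinity, for which $b^g$ is strictly inside the Gribov region.

{\rm(c)} If $t\ge t_+$, there is no smooth $g$ with $\sup|g-e^{\theta\Phi}|\le1$ for which $g^{-1}Dg$ lies in the Gribov region.}

\medskip
The field $V$ is exactly a phase gradient and exactly divergence-free. It approximates the flow $\theta B$, whose greatest speed is $|\theta|\beta$. So A says that the critical velocity is of the order $\sqrt\beta$.

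The other two results concern the boundary condition $g\to\pm1$ of Ref. \cite{L}.

{\bf B.} {\it Take the monopole of unit charge centred at $r=0$. There is $\delta>0$ such that, if $b$ is smooth and transverse and $r|b|+r^2|\partial_rb|\le\delta$, then every solution of (\ref{GE}) tending to $\pm1$ at infinity is constant.}

{\bf C.} {\it Take the axially symmetric monopole of sufficiently large charge $k$. For every integer $n$ with $|n|\le ck^{1/3}$, Eq. (\ref{GE}) with $b=0$ has a solution of winding number $nk$ tending to $(-1)^n$. The resulting copies are pairwise different and strictly inside the Gribov region. The same holds for the excitations $b$ allowed in {\rm A(b)}.}

\medskip
Let us compare this with earlier work. Finite copies on ${\mathbb R}^3$ are usually found in one of two ways. One is to impose spherical symmetry, which gives Gribov's pendulum \cite{Gribov}; copies with winding number are studied in this way in \cite{GS,Holdom}. The other is to choose the transformation first and fit a potential to it \cite{Henyey}. Copies inside the Gribov region are discussed in \cite{SF,Baal,Landim}, FP zero modes of topological configurations in \cite{Maas}, and background gauges in \cite{CHP}.

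Apart from \cite{L,LP}, the closest work is that of Landim et al. \cite{Landim}. From a spherically symmetric analysis in a background gauge containing the Higgs field, they suggest that copies inside the horizon may be absent over a monopole. For $b=0$, statements A(a), B and C hold in such gauges too, as we shall see. We know of no earlier theorem that excludes all copies of a monopole without a symmetry ansatz, or that constructs copies of multimonopoles.

\medskip
{\it Section 2} is devoted to A. In {\it Subsection 2.1} we derive estimates that are uniform in the monopole and set up a variational problem. In {\it Subsection 2.2} we apply the maximum principle to a local average of the unknown. This is what removes any dependence on the size of the monopole.

In {\it Section 3} we prove B by a scaling identity, and C by estimating $\beta$ from Nahm data.

\section{Finite Gribov equation and critical velocity of BPS monopole vacuum.}
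\subsection{Consequences of Bogomol'nyi equation and minimization of the norm functional.}
Throughout this section we rescale $(A,\Phi,b)(x)\to\lambda\,(A,\Phi,b)(\lambda x)$ with $\lambda=\beta^{-1/2}$. Then
$$\max|B|=1,\qquad \varepsilon=\|b\|+\sup|b|,$$
and $\theta\Phi$ becomes $\pm t\Phi$. We take the plus sign; the other is treated identically. The rescaled Higgs field may be arbitrarily large, and we shall use no bound on it.

Let ${\cal H}$ be the space of fields $\xi\in L^6$ with $D\xi\in L^2$. The Kato inequality $|\nabla|\xi||\le|D\xi|$ and the Sobolev inequality give $\|\xi\|_{L^6}\le C\|D\xi\|$. Smooth fields of compact support are dense in ${\cal H}$, because the dilates of a cutoff function have gradients bounded in $L^3$.

Write $(\curl T)_l=\epsilon_{lij}D_iT_j$. Then $\curl D\xi=B\times\xi$, and by (\ref{bog}) the current is
$$J\equiv\curl B=B\times\Phi.$$
For an isovector $\xi$ put $N(\xi)=|B\times\xi|+|J||\xi|$. Let $\rho$ be either $1$ or the probability density
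$$\rho_x(y)=\tfrac18\exp\Big(-\sum_i|y_i-x_i|\Big).$$
In both cases $|\nabla\rho|\le2\rho$. The average with respect to $\rho_x$ is denoted by $\av{\cdot}_x$, or simply $\av{\cdot}$. We claim that, for isovectors $\xi\in{\cal H}$,
\be\label{K1} \int\rho\,N(\xi)^2\le C\int\rho\,|D\xi|^2, \ee
\be\label{K2} \av{|J|^2}\le C,\qquad \|J\|\le C\|B\|, \ee
\be\label{K3} \av{|J|^2}\av{|\xi|^2}\le C\av{|D\xi|^2}. \ee

To prove this, consider $S_i=\epsilon_{ijl}\,\Phi\cdot(B_j\times B_l)$. Differentiation gives
\be\label{div} \partial_iS_i=6\det B+2\,\Phi\cdot(J_l\times B_l)=6\det B+2|J|^2. \ee
Let $\sigma\le1$ be the middle singular value of the matrix $B_i^a$. At a given point, rotate the spatial axes so that the $B_i$ are orthogonal and $|B_1|\ge|B_2|=\sigma\ge|B_3|$. Using $\Phi\cdot(B_j\times B_l)=-J_j\cdot B_l$ with $j<l$, we find
$$|S|\le4\sigma|J|,\qquad |\det B|\le\sigma^2,\qquad \sigma|\xi|\le|B\times\xi|.$$
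Multiply (\ref{div}) by $\rho\varphi^2$, where $\varphi$ is a real function of compact support, and integrate by parts. The Cauchy inequality yields
\be\label{S} \int\rho\,\varphi^2|J|^2\le C\int\rho\,\sigma^2\left(\varphi^2+|\nabla\varphi|^2\right). \ee
By cutting off, this extends to all $\varphi\in H^1_{\rm loc}$ for which the right side is finite. The choice $\varphi=1$ gives (\ref{K2}).

Now let $\xi$ be smooth with compact support, and put
$$X=\int\rho|B\times\xi|^2,\qquad Y=\int\rho|J|^2|\xi|^2,\qquad Z=\int\rho|D\xi|^2.$$
The choice $\varphi=|\xi|$ in (\ref{S}) gives $Y\le C(X+Z)$. Next we write the field as a commutator and integrate by parts, as is customary for magnetic Laplacians \cite{AHS}:
$$X=\int\curl(\rho\,B\times\xi)_j\cdot D_j\xi\le C\left(\sqrt{XZ}+\sqrt{YZ}+Z\right).$$
Together these give $X\le C(\sqrt{XZ}+Z)$, and hence $X+Y\le CZ$. By density, (\ref{K1}) follows.

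The product density $\rho_x$ satisfies the Poincar\'e inequality $\av{(f-\av f)^2}\le4\av{|\nabla f|^2}$ \cite{BL}. Put $m=\av{|\xi|}$ and $\varphi=|\xi|-m$, so that $\av{\varphi^2}\le4\av{|D\xi|^2}$. By (\ref{K1}) and (\ref{S}),
$$m^2\av{|J|^2}\le2\av{|J|^2|\xi|^2}+2\av{|J|^2\varphi^2}\le C\av{|D\xi|^2}.$$
Since $\av{|\xi|^2}=m^2+\av{\varphi^2}$, this and (\ref{K2}) prove (\ref{K3}).

\medskip
We turn to the variational problem. We use the norm functional of \cite{SF,Baal}, restricted to maps into a convex ball of $S^3$, in the manner of Hildebrandt, Kaul and Widman \cite{HKW}.

Let $a_i\in L^2$ be a smooth excitation, not necessarily transverse, and put $R=D_ia_i$. We minimize $\|a^q\|^2=\|aq+Dq\|^2$ over the fields
\be\label{class} q=q_0+\xi,\qquad |q|=1,\qquad q-1\in{\cal H},\qquad q_0\ge\tfrac12, \ee
where $q_0$ is the real part. A minimizing sequence has $q-1$ bounded in ${\cal H}$. The constraints survive convergence almost everywhere, and the norm is weakly lower semicontinuous. So a minimizer exists.

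Put $\ell_i=(D_iq)q^{-1}$ and $u=1-q_0$. Then
\be\label{elem} |q-1|^2=2u,\quad u\le|\xi|^2\le2u,\quad \partial_iu=\ell_i\cdot\xi,\quad |a^q-a|\le|[a,\xi]|+|Dq|. \ee
Consider a variation $\delta q=\zeta q$, with $\zeta$ a bounded $H^1$ isovector of compact support. Then $\delta\ell=D\zeta+[\zeta,\ell]$, and so
\be\label{var} \tfrac12\delta\|a+\ell\|^2=\int\left(\ell_i\cdot D_i\zeta+[a_i,\zeta]\cdot\ell_i-R\cdot\zeta\right). \ee
For a test function $\varphi\ge0$ and $s\ge0$, the field $(q+s\varphi)/|q+s\varphi|$ still satisfies (\ref{class}). It corresponds to $\zeta=-\varphi\xi$. Since $\ell_i\cdot D_i\xi=q_0|Dq|^2$, the minimizer obeys
\be\label{sub0} \Delta u\ge q_0|Dq|^2+[a_i,\xi]\cdot\ell_i-R\cdot\xi \ee
in the sense of distributions. Consequently
\be\label{sub} \Delta u\ge\tfrac14|Dq|^2-|[a,\xi]|^2-|R\cdot\xi|. \ee

We close this subsection with three remarks.

\medskip
1. If $q$ is smooth and $a^q$ is transverse, then (\ref{var}) vanishes and (\ref{sub0}) is an equality.

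\medskip
2. When these relations are integrated over all space, $\Delta u$ contributes nothing. Indeed, for a cutoff $\chi$ at radius $\lambda\to\infty$,
$$\Big|\int\nabla\chi\cdot\nabla u\Big|\le\|\nabla\chi\|_{L^3}\|\xi\|_{L^6(r>\lambda)}\|Dq\|\to0.$$

3. {\it If the minimizer satisfies $|q-1|\le1/5$, then it is smooth and $a^q$ is transverse.} In this case the constraint $q_0\ge\frac12$ is inactive, so (\ref{var}) vanishes for all $\zeta$. Thus $D^2q=-(|Dq|^2+[a_i,\ell_i]+R)q$ weakly. Locally, $w=q-1$ therefore solves a system $\Delta w=f(x,w,\nabla w)$ with $f$ smooth and $|f|\le2|\nabla w|^2+{\rm const}$.

A bounded weak solution of such a system, with $|f|\le\Lambda|\nabla w|^2+{\rm const}$ and $2\Lambda\sup|w|<1$, is H\"older continuous and then smooth \cite{HW}. Here $2\Lambda\sup|w|\le4/5$.

\subsection{Exact multipliers below the critical velocity and their instability above it.}
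We take $t_-\le1/2$ and decrease it as needed. Let us apply the preceding construction to $a=e^{-t\Phi}De^{t\Phi}$. With $B(s)=e^{-s\Phi}Be^{s\Phi}$, Eq. (\ref{bog}) and the Bianchi identity give
$$a_i=\int_0^tB_i(s)\,ds,\qquad R=\int_0^t\!ds\int_0^s\!ds'\,[B_i(s),B_i(s')-B_i(s)].$$
We have $|\partial_sB(s)|=2|J|$, and hence $|B(s)\times\xi|\le N(\xi)$ for $0\le s\le1/2$. It follows that
\be\label{a1} |a|\le t|B|,\qquad |a-tB|\le t^2|J|,\qquad |R|\le\min(t^2,t^3|J|), \ee
\be\label{a2} |[a,\xi]|\le2tN(\xi),\qquad |R\cdot\xi|\le t^3|J|N(\xi) \ee
for every isovector $\xi$. Let $q=q_0+\xi$ be a minimizer.

\medskip
{\it The averaged estimate.} The function $U(x)=\av u_x$ tends to zero at infinity, because $u\in L^3$. It is of class $C^2$, because $\nabla u$ and $\nabla\rho_x$ are in $L^2$. At a point where $U$ is greatest, $\Delta U\le0$. Testing (\ref{sub}) with $\rho_x$ at this point, and using (\ref{a2}) and (\ref{K1}), we get
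$$\tfrac14\av{|Dq|^2}\le Ct^2\av{|Dq|^2}+Ct^3\av{|J|^2}^{1/2}\av{|Dq|^2}^{1/2}.$$
For small $t$ this means $\av{|Dq|^2}\le Ct^6\av{|J|^2}$.

If $\av{|J|^2}=0$, then $Dq=0$ and $q=1$. Otherwise we use (\ref{K3}) and cancel $\av{|J|^2}$, obtaining $\av{|\xi|^2}\le Ct^6$. Since the point was a maximum of $U$,
\be\label{avg} \av u_x\le Ct^6\quad\mbox{for all }x. \ee

\medskip
{\it The uniform estimate.} By (\ref{sub}) and (\ref{a1}),
$$(1-\Delta)u+\tfrac14|Dq|^2\le Cu+|R||\xi|.$$
Convolve this with the positive kernel $G=e^{-r}/(4\pi r)$ of $(1-\Delta)^{-1}$. Since $\sqrt3<2$, the integral $\int G^2/\rho_0$ is finite, and so $G*f\le C\av{f^2}^{1/2}$. Using (\ref{avg}), (\ref{a1}) and (\ref{K2}), we find
$$u+\tfrac14G*|Dq|^2\le C\av{u^2}^{1/2}+Ct^3\sup|\xi|\le Ct^3(\sup u)^{1/2}.$$
Therefore
\be\label{sup} \sup|q-1|\le Ct^3,\qquad G*|Dq|^2\le Ct^6. \ee
The same convolution gives $u\le C\,G*|\xi|$. This tends to zero at infinity, since $\xi\in L^6$ and $G\in L^{6/5}$.

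By Remark 3, $g_\theta=e^{t\Phi}q$ is a solution of (\ref{GE}) with $b=0$, and $V=a^q$. The first inequality of (\ref{main}) is contained in (\ref{sup}). Integrating (\ref{sub}) over space gives $\|Dq\|\le Ct^3\|J\|$, by (\ref{a2}) and (\ref{K1}). Hence
$$\|V-tB\|\le t^2\|J\|+C\|Dq\|\le Ct^2\|B\|,$$
which is the second inequality of (\ref{main}).

\medskip
{\it The FP form.} Let $\eta$ be a smooth isovector of compact support. Put $\varphi=|\eta|$, $H=\|D\eta\|$ and $W=\|\varphi Dq\|$. Applying (\ref{K1}) to $\eta$ and to $\varphi\xi$ gives
$$\|\varphi J\|\le CH,\qquad \|\varphi N(\xi)\|\le C(W+t^3H).$$
Testing (\ref{sub}) with $\varphi^2$ now gives
$$\tfrac14W^2\le Ct^3HW+Ct^2(W+t^3H)^2+Ct^3H(W+t^3H).$$
Thus $W\le Ct^3H$. Also $\|[V,\eta]\|\le\|[a,\eta]\|+2\|\varphi(V-a)\|$, so (\ref{elem}) and (\ref{a2}) imply
\be\label{FP} \|[V,\eta]\|\le Ct\|D\eta\|. \ee
Hence ${\cal F}_V(\eta)\ge(1-Ct)\|D\eta\|^2$. By density, (\ref{FP}) holds for all isovectors in ${\cal H}$.

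\medskip
{\it Uniqueness.} Write a second solution with the properties in A(a) as $g_\theta q$, with a new $q$. Then $q\to1$ and $Dq\in L^2$, so $q-1\in{\cal H}$. Moreover $|q-1|\le1+Ct^3$, so $q_0\ge1/4$. Apply Remarks 1 and 2 with $a=V$ and $R=0$. By (\ref{FP}),
$$\tfrac14\|Dq\|^2\le\|[V,\xi]\|\,\|Dq\|\le Ct\|Dq\|^2.$$
Thus $q=1$, and A(a) is proved.

\medskip
{\it Excitations.} Now take $a=V+g_\theta^{-1}bg_\theta$, and let $q$ be a minimizer for this $a$. Since $b$ and $V$ are transverse, $R=[g_\theta^{-1}b_ig_\theta,V_i]$. As $\|b\|_{L^3}\le\varepsilon$, we have
$$\|[a,\eta]\|\le C(t+\varepsilon)\|D\eta\|,\qquad |R\cdot\xi|\le|b|\,|[V,\xi]|.$$
Integration of (\ref{sub}) gives $\|Dq\|\le C\varepsilon$, whence $\|u\|_{L^3}\le C\varepsilon^2$. Convolution with $G$ gives
$$u\le G*u+C\,G*|b|^2+C\,G*(|V|^2u).$$
The first two terms are at most $C\varepsilon^2$ and vanish at infinity, since $G\in L^{3/2}$. In the last term, $G*|V|^2\le Ct^2$ by (\ref{a1}) and (\ref{sup}). It follows that $\sup u\le C\varepsilon^2$. Also $\limsup u\le Ct^2\limsup u$ at infinity, so $u\to0$. By Remark 3, $g=g_\theta q$ solves (\ref{GE}).

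With $\varphi,H,W$ defined as before, testing (\ref{sub}) with $\varphi^2$ gives
$$\tfrac14W^2\le C\varepsilon HW+C(t+\varepsilon)^2(W+\varepsilon H)^2+C\varepsilon H(W+\varepsilon H).$$
So $W\le C\varepsilon H$, and (\ref{elem}) yields $\|[b^g,\eta]\|\le C(t+\varepsilon)\|D\eta\|$. This proves A(b).

\medskip
{\it Instability above the critical velocity.} Choose $x_0$ with $|B(x_0)|=1$, and let ${\cal B}_s$ be the closed ball of radius $s$ about it. Suppose that $\sup|g-e^{t\Phi}|\le1$ and that ${\cal F}_V\ge0$ for $V=g^{-1}Dg$. We must show that $t\le C$.

For $\psi=g\eta$ one has ${\cal F}_V(\eta)=\int(|D\psi|^2-|Dg|^2|\psi|^2)$. We use test fields familiar from harmonic maps into spheres \cite{SU}. Let $e_\alpha$ be an orthonormal frame of quaternions, parallel along the rays from $x_0$. Since $|B|\le1$, it satisfies $|De_\alpha|\le C|x-x_0|$. Let $\Pi$ be the projection orthogonal to $g$, and let $\varphi$ be a fixed cutoff equal to $1$ on ${\cal B}_3$.

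For $\psi_\alpha=\varphi\Pi e_\alpha$ we have $\sum_\alpha|\psi_\alpha|^2=3\varphi^2$, while $\sum_\alpha|(D\Pi)e_\alpha|^2=2|Dg|^2$. Summing the four inequalities ${\cal F}_V\ge0$ gives $\sqrt3\,\|\varphi Dg\|\le\sqrt2\,\|\varphi Dg\|+C$. Thus
\be\label{speed} \int_{{\cal B}_3}|Dg|^2\le C. \ee

Next we show that $h=|\Phi|$ varies by a definite amount near $x_0$. Taking the curl of $\curl B=B\times\Phi$ gives $D^2B_l=2\epsilon_{lij}B_i\times B_j+\Phi\times J_l$. Hence
$$\tfrac12\Delta|B|^2=|DB|^2+|J|^2+12\det B\ge-12|B|^2,$$
and the mean value inequality gives $\int_{{\cal B}_1}|B|^2\ge c$.

Let $m$ and $m+\omega$ be the least and greatest values of $h$ on ${\cal B}_2$. Since $|\nabla h|\le1$, we have $\omega\le4$. Let $\chi$ be a fixed cutoff supported in ${\cal B}_2$ and equal to $1$ on ${\cal B}_1$. Testing $\Delta(h^2-m^2)=2|B|^2$ with $\chi^2$ gives
$$c\le\omega(m+2).$$
If $m>0$, then on ${\cal B}_2$ we have $|B|^2=|\nabla h|^2+|J|^2/h^2$ and $\Delta h\ge0$. Testing the last inequality with $\chi^2(h-m)$ gives $\int\chi^2|\nabla h|^2\le C\omega^2$. With (\ref{K2}), this yields
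$$c\le\omega^2+m^{-2}.$$
The first bound for bounded $m$, and the second for large $m$, show that $\omega\ge c$.

Join two points of ${\cal B}_2$ where $h=m$ and $h=m+\omega$ by a segment. Translate it by all perpendicular vectors of length at most $\omega/4$. Each translate lies in ${\cal B}_3$, and $h$ changes along it by at least $\omega/2$. Wherever $th=j\pi$ with integer $j$, the hypothesis gives $(-1)^j\,{\rm Re}\,g\ge1/2$. So the variation of ${\rm Re}\,g$ along each translate is at least $t\omega/(2\pi)-2$, and
$$\int_{{\cal B}_3}|Dg|\ge\frac{\pi\omega^2}{16}\Big(\frac{t\omega}{2\pi}-2\Big).$$
Comparison with (\ref{speed}) gives $t\le C$. This proves A(c).

\medskip
{\it Gauges containing the Higgs field.} Consider the gauge $D_ib_i+\frac\kappa2\Phi\times\phi=0$, where $\phi$ is the Higgs excitation and $\kappa\ge0$. The copies of the monopole itself then obey $\sum_{\mu=1}^4D_\mu(g^{-1}D_\mu g)=0$, with $D_4=\frac12\sqrt\kappa\,[\Phi,\,\cdot\,]$. We include this fourth component in $Dg$, in ${\cal H}$ and in the FP form.

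The operator $D_4$ is an antisymmetric derivation that annihilates real functions and $e^{t\Phi}$. So $a_4=0$, the residual $R$ is unchanged, and the right sides of (\ref{K1}) and (\ref{K3}) only increase. The proof of A(a) therefore applies with the sums extended to four terms (and $B_4=0$), with the same constants.

\section{Gribov topological multipliers at unit and at large magnetic charge.}
We return to the normalization $|\Phi|\to1$. The monopole of unit charge is \cite{BPS}
$$A_i=\frac{1-K}{r}\,e_i\times{\bf n},\qquad \Phi=-h\,{\bf n},\qquad K=\frac r{\sinh r},\qquad h=\coth r-\frac1r,$$
where ${\bf n}=x/r$ and the $e_i$ are the coordinate vectors.

To prove B we may assume that $g\to1$. Put $\psi=g-1$. Since $x_iA_i=0$, the Hardy inequality gives $\|\psi/r\|\le2\|\partial_r\psi\|\le2\|Dg\|$. As $|A|\le C/r$, also $\nabla\psi\in L^2$.

With $\ell=(Dg)g^{-1}$, Eq. (\ref{GE}) reads $D_i\ell_i+[b_i,\ell_i]=0$. Equivalently, $D^2\psi+2b_iD_i\psi$ is a real multiple of $g$. It is therefore orthogonal to $x\cdot\nabla\psi$. Because $b$ is transverse, the same expression is, up to a factor, the Euler--Lagrange expression of the {\it quadratic} density
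$${\cal L}(x,\psi,\nabla\psi)=|D\psi|^2-2(b_iD_i\psi)\cdot\psi.$$
So the scaling identity of Derrick and Pohozaev \cite{DP} holds in the form
$$\partial_j\Big(x_j{\cal L}-\frac{\partial{\cal L}}{\partial(\partial_j\psi)}\cdot(x\cdot\nabla\psi)\Big)=\frac d{d\lambda}\Big|_{\lambda=1}\lambda^3{\cal L}(\lambda x,\psi,\lambda^{-1}\nabla\psi).$$
The current is bounded by ${\rm const}\cdot r(|\nabla\psi|^2+|\psi|^2/r^2)$, so its flux tends to zero along a sequence of spheres. Thus the right side has zero integral.

Denote by ${\cal P}(\psi)$ the part of this integral that does not contain $b$. Since $r|A|+r^2|\partial_rA|\le C$, the hypothesis on $b$ and the Hardy inequality give
\be\label{poh} |{\cal P}(\psi)|\le C\delta\|\nabla\psi\|^2. \ee
Statement B will follow once we show that
\be\label{coer} {\cal P}(\psi)\ge c\|\nabla\psi\|^2. \ee

Decompose $\psi=\psi_0+(f(r)+\alpha){\bf n}+w$. Here $\psi_0$ is real, $\alpha$ has zero mean on each sphere, and $w\perp{\bf n}$ is regarded as a tangent field on the unit sphere. Let $\nabla_S$ be the Levi-Civita derivative on that sphere. For a unit tangent vector $e$,
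$$rD_e\psi=\nabla_{S,e}\psi_0+(\nabla_{S,e}\alpha-K\,w\cdot e)\,{\bf n}+\nabla_{S,e}w+K(f+\alpha)\,e.$$
We square this and integrate by parts on the sphere. The scaling replaces $K(r)$ by $K(\lambda r)$ and multiplies the whole integral by $\lambda$. With $P=(rK^2)'$, $M=(rK)'$ and $\tilde\psi=\psi-f{\bf n}$, we obtain
\be\label{split} {\cal P}=4\pi{\cal P}_0+\|\partial_r\tilde\psi\|^2+\int_0^\infty\Big(\int_{S^2}|\nabla_S\psi_0|^2+\Sigma_1+P\Sigma_0-4MI\Big)dr, \ee
where
$${\cal P}_0=\int_0^\infty(r^2f'^2+2Pf^2)\,dr,\qquad I=\int_{S^2}w\cdot\nabla_S\alpha=-\int_{S^2}\alpha\,{\rm div}\,w,$$
$$\Sigma_1=\int_{S^2}(|\nabla_S\alpha|^2+|\nabla_Sw|^2),\qquad \Sigma_0=\int_{S^2}(2\alpha^2+|w|^2).$$

The lowest eigenvalue of $\nabla_S^*\nabla_S$ is $2$ on functions of zero mean and $1$ on tangent fields. So $\Sigma_1\ge\Sigma_0$. The two expressions for $I$ give
$$2|I|\le\int_{S^2}(|\nabla_S\alpha|^2+|w|^2),\qquad 2|I|\le\int_{S^2}(2\alpha^2+|\nabla_Sw|^2),$$
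and hence $4|I|\le\Sigma_1+\Sigma_0$. Since $P\le1$, it follows that
$$\Sigma_1+P\Sigma_0\ge\tfrac12(1+P)(\Sigma_1+\Sigma_0)\ge4|MI|,$$
provided that $1+P\ge2|M|$.

To check the last condition, put $\nu=-rK'\ge0$. Then $M=K-\nu$ and $P=M^2-\nu^2$, so that $1+P-2|M|=(1-|M|)^2-\nu^2$. It suffices to have $|M|+\nu=\max(K,2\nu-K)\le1$. Clearly $K\le1$, while $2\nu-K\le1$ is equivalent to
$$\sinh^2r+3r\sinh r-2r^2\cosh r=\sum_{j\ge1}\frac{2^{2j-1}+10j-8j^2}{(2j)!}\,r^{2j}\ge0.$$
The numerators are $4,-4,-10,40,362,\dots$, and all later ones are positive. With $y=r^2$, the series divided by $y$ is therefore at least
$$2-\frac y6-\frac{y^2}{72}+\frac{y^3}{1008}+\frac{y^4}{10368}=\frac12\Big(\frac{y^2}{72}-1\Big)^2+\Big(\frac32-\frac y6+\frac{y^3}{1008}\Big).$$
The last bracket has the minimum $\frac32-\frac{\sqrt{56}}9>0$ on $y\ge0$. Thus the last integral in (\ref{split}) is nonnegative.

For the spherical part, add $\big(r(1-2K^2)f^2\big)'$ to the integrand of ${\cal P}_0$. This changes nothing, since $rf^2\le\int_r^\infty s^2f'^2ds\to0$. We get
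$${\cal P}_0=\int_0^\infty\left[K^2(rf'-f)^2+(1-K^2)(rf'+f)^2\right]dr\ge\int_0^\infty4K^2(1-K^2)f^2dr.$$
The Hardy inequality also gives ${\cal P}_0\ge\int(\frac14+2P)f^2dr$. The first weight is positive on $(0,\infty)$. The second is bounded and has the limits $9/4$ and $1/4$ at the two ends. A suitable convex combination of them is bounded below by a positive constant, so ${\cal P}_0\ge c\int f^2dr$.

Applying the Hardy inequality to $\tilde\psi$ in (\ref{split}), we conclude that ${\cal P}\ge c\|\psi/r\|^2$. Directly from its definition, ${\cal P}\ge\frac12\|\nabla\psi\|^2-C\|\psi/r\|^2$. These two bounds imply (\ref{coer}). For small $\delta$, (\ref{poh}) then forces $\psi=0$, and B is proved.

In the gauges containing the Higgs field, with $b=0$, the density ${\cal L}$ gains the integrable term $\kappa h^2|w|^2$. Then ${\cal P}$ gains $\kappa\int(3h^2+2rhh')|w|^2\ge0$, and the conclusion is the same.

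\bigskip
We pass to large charges. First let us compute the winding number of the solutions in A for $\theta=n\pi$. The map $e^{n\pi\Phi}$ is a composition of two maps. The first is $\Phi$, which takes compactified space to the unit ball with its boundary collapsed. It has degree $k$ for a suitable choice of orientation. The second is $y\mapsto e^{n\pi y}$, of degree $\frac2\pi\int_0^{n\pi}\sin^2s\,ds=n$.

The solutions in A(a) and A(b) have the same limit $(-1)^n$ as $e^{n\pi\Phi}$ and are nowhere antipodal to it. So their winding number is $nk$.

Different $n$ give different copies. Indeed, if $b^g=b^{g'}$, then $g'g^{-1}$ is covariantly constant for $\frac12A+b$. Its real part is then constant and equal to $\pm1$. Hence $g'=\pm g$, and the winding numbers agree.

To prove C it remains to show that, for the axially symmetric monopole,
\be\label{beta} \beta\le Ck^{-2/3}. \ee

We use the Nahm construction in the following form \cite{Nahm}. Let $T_j(s)$, $|s|<\frac12$, be Hermitian $k\times k$ matrices with $T_1'=-i[T_2,T_3]$ and cyclically, and with $T_j(-s)=T_j(s)^T$. Let them have simple poles at $s=\pm\frac12$ whose residues define irreducible representations of $su(2)$. Then they determine a BPS monopole of charge $k$. Up to an absolute numerical factor, its field $B_j(x)$ is the $2\times2$ matrix
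$$\int\Psi_x^\dagger\,(\tau_j\otimes{\cal N}_x^{-1})\,\Psi_x\,ds,\qquad {\cal N}_x=-\frac{d^2}{ds^2}+\sum_j(T_j-x_j)^2.$$
Here $\tau_j$ are the Pauli matrices, ${\cal N}_x$ has Dirichlet boundary conditions, and the $2k\times2$ matrix $\Psi_x(s)$ satisfies $\int\Psi_x^\dagger\Psi_x\,ds=1$. In particular, ${\cal N}_x\ge\Lambda>0$ implies $|B(x)|\le C/\Lambda$.

The data of the axially symmetric monopole \cite{axial} are
$$T_1=\frac{\pi L_1}{\cos\pi s},\qquad T_2=\pi\tan(\pi s)\,L_2,\qquad T_3=\frac{\pi L_3}{\cos\pi s},$$
where the $L_j$ are the standard matrices of spin $(k-1)/2$. So (\ref{beta}) follows from the inequality
\be\label{spin} (L_1-y_1)^2+(L_3-y_3)^2\ge ck^{2/3}\quad\mbox{for all real }y_1,y_3. \ee
The exponent $2/3$ is known from the study of planar spin squeezing \cite{He}. For completeness we prove the bound, for large $k$.

By a rotation we may take $y_1=0$ and $y_3=y\ge0$. Let $z_1,\dots,z_k$ be the components of a unit vector in the eigenbasis of $L_2$, and put $z_0=z_{k+1}=0$. Let $d$ be the expectation of the left side of (\ref{spin}) in this vector. The ladder operators $L_3\pm iL_1$ have the matrix elements $\gamma_m=\sqrt{m(k-m)}$, and
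$$2d=\sum_{m=0}^k\left(|\gamma_mz_m-yz_{m+1}|^2+|\gamma_mz_{m+1}-yz_m|^2\right).$$
Expanding the squares shows that the $m$th summand is at least as large as each of
\be\label{two} (\gamma_m-y)^2\left(|z_m|^2+|z_{m+1}|^2\right),\qquad \tfrac12y^2|z_{m+1}-z_m|^2. \ee
Put $\mu=k^{1/3}$. For $1\le m<k$ we have $\gamma_m\ge\sqrt{k-1}\ge3\mu$. So if $y\le2\mu$, the first bound gives $2d\ge\mu^2$.

Let $y>2\mu$, and let $p$ be the number of indices with $|\gamma_m-y|<\mu$. For these indices, $(m-k/2)^2=k^2/4-\gamma_m^2$ lies in an interval of length $6\mu y$. Hence $p\le2+2\sqrt{6\mu y}$. If $y\le k/4$, they also satisfy $|m-k/2|\ge k/3$, and then $p\le2+18\mu y/k$. Using the first count for $y>k/4$ and the second otherwise, we get $p\le Cy/\mu$.

The second bound in (\ref{two}) gives
$$\max_m|z_m|^2\le2\Big(\sum_m|z_{m+1}-z_m|^2\Big)^{1/2}\le\frac{4\sqrt d}y.$$
We use this for those $p$ indices, and the first bound in (\ref{two}) for the others:
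$$1=\sum_m|z_m|^2\le\frac{C\sqrt d}\mu+\frac{2d}{\mu^2}.$$
Thus $d\ge c\mu^2$, which proves (\ref{spin}) and (\ref{beta}). The condition $|n|\pi\sqrt\beta\le t_-$ now holds for $|n|\le ck^{1/3}$, and C follows from A.

\section{Discussion.}
The linear equation (\ref{lin}) has the solution $n\pi\Phi$ for every monopole and every $n$. The finite equation distinguishes between these cases. Over the unit monopole used in \cite{L,LP}, no multiplier with $n\ne0$ is a solution, and no correction can make it one while keeping $g\to\pm1$ and $Dg\in L^2$. Over a monopole with a weak magnetic field, the multipliers are accurate to order $(n^2\beta)^{3/2}$.

The criterion A also limits the possible $n$ at a given charge. Apply the Green formula to $\Delta|\Phi|^2=2|B|^2$ at a zero $x_0$ of $\Phi$, and split the integral at $|x-x_0|=4k$:
$$\frac12=\int\frac{|B|^2\,d^3x}{4\pi|x-x_0|}\le8k^2\beta^2+\frac14.$$
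So $\beta\ge1/(6k)$. By A(c), no monopole of charge $k$ has a copy in the Gribov region with $|g-e^{n\pi\Phi}|\le1$ once $|n|>C\sqrt k$. Statement C reaches $|n|\sim k^{1/3}$. Magnetic bags \cite{bag} are natural candidates for approaching $\sqrt k$, but we have not proved the required bound on their fields.

We have not computed $t_\pm$, nor found the least charge for which a nontrivial copy with $g\to\pm1$ exists. Finally, stability in this paper means positivity of the FP form on the initial slice. The critical velocity is a property of the gauge condition, and we make no claim about dissipation in real time.

\begin{thebibliography}{99}
\bibitem{L} L. D. Lantsman, arXiv:hep-th/0607079.
\bibitem{LP} L. D. Lantsman and V. N. Pervushin, arXiv:hep-th/0205252; arXiv:hep-th/0407195.
\bibitem{BPS} M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. {\bf 35} (1975) 760; E. B. Bogomol'nyi, Sov. J. Nucl. Phys. {\bf 24} (1976) 449.
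\bibitem{JT} A. Jaffe and C. Taubes, {\it Vortices and Monopoles} (Birkh\"auser, 1980), Ch. IV.
\bibitem{Gribov} V. N. Gribov, Nucl. Phys. B {\bf 139} (1978) 1.
\bibitem{GS} J. F. Grotowski and P. P. Schirmer, Commun. Math. Phys. {\bf 216} (2001) 179.
\bibitem{Holdom} B. Holdom, {\it Gribov copies and topological charge}, arXiv:1003.5410.
\bibitem{Henyey} F. S. Henyey, Phys. Rev. D {\bf 20} (1979) 1460.
\bibitem{SF} M. A. Semenov-Tyan-Shanskii and V. A. Franke, J. Sov. Math. {\bf 34} (1986) 1999.
\bibitem{Baal} P. van Baal, Nucl. Phys. B {\bf 369} (1992) 259.
\bibitem{Landim} R. R. Landim, V. E. R. Lemes, O. S. Ventura and L. C. Q. Vilar, {\it Revisiting Gribov's copies inside the horizon}, arXiv:1402.6235.
\bibitem{Maas} A. Maas, arXiv:hep-th/0511307; arXiv:hep-th/0610011.
\bibitem{CHP} F. Canfora, D. Hidalgo and P. Pais, arXiv:1610.08067.
\bibitem{AHS} J. Avron, I. Herbst and B. Simon, Duke Math. J. {\bf 45} (1978) 847.
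\bibitem{BL} S. Bobkov and M. Ledoux, Probab. Theory Relat. Fields {\bf 107} (1997) 383.
\bibitem{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, Acta Math. {\bf 138} (1977) 1.
\bibitem{HW} S. Hildebrandt and K.-O. Widman, Math. Z. {\bf 142} (1975) 67; M. Giaquinta, {\it Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems} (Princeton, 1983), Chs. VI, VII.
\bibitem{SU} R. Schoen and K. Uhlenbeck, Invent. Math. {\bf 78} (1984) 89.
\bibitem{DP} G. H. Derrick, J. Math. Phys. {\bf 5} (1964) 1252; S. I. Pohozaev, Sov. Math. Dokl. {\bf 6} (1965) 1408.
\bibitem{Nahm} N. J. Hitchin, Commun. Math. Phys. {\bf 89} (1983) 145; E. Corrigan and P. Goddard, Ann. Phys. {\bf 154} (1984) 253; E. J. Weinberg and P. Yi, Phys. Rep. {\bf 438} (2007) 65.
\bibitem{axial} M. K. Prasad and P. Rossi, Phys. Rev. Lett. {\bf 46} (1981) 806; N. Ercolani and A. Sinha, Commun. Math. Phys. {\bf 125} (1989) 385.
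\bibitem{He} Q. Y. He, S.-G. Peng, P. D. Drummond and M. D. Reid, arXiv:1101.0448; L. Dammeier, R. Schwonnek and R. F. Werner, arXiv:1505.00049.
\bibitem{bag} S. Bolognesi, arXiv:hep-th/0512133; C. H. Taubes, arXiv:1302.5314; W. Sun and W. Wang, arXiv:2611.34557.
\end{thebibliography}
\end{document}
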